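# A linear-algebra proof of the Galois correspondence for infinite Hopf–Galois extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bui, Vercruysse and Wiese proved a Galois correspondence for separable, possibly infinite, Hopf–Galois field extensions, using finite and profinite Greither–Pareigis theory. We give a short proof that uses only duality of vector spaces. It treats finite and infinite extensions together, and it shows that separability is not needed.

## 1. The theorem

Fix a field $K$. Unadorned tensor products are over $K$, subalgebras contain $1$, and "coideal" means two-sided coideal. We recall the definitions of [BVW]. Section and theorem numbers for that paper refer to its arXiv version.

A *proartinian Hopf algebra* is an inverse limit $H=\varprojlim_{U} H/U$ of finite-dimensional Hopf algebras along Hopf algebra maps. Throughout, $U$ runs through the corresponding base of open neighbourhoods of $0$. A subspace $I\subseteq H$ is closed exactly when $I=\bigcap_U(I+U)$, and open subspaces are closed. We call $I$ a *coideal*, or a *Hopf ideal*, if its image in every $H/U$ is one.

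Let $L/K$ be a field extension such that the $K$-vector space $L$ is a left $H$-module. For subspaces $I\subseteq H$ and $E\subseteq L$ put
$$L^I=\{x\in L: I\cdot x=0\},\qquad J(E)=\{h\in H: h\cdot E=0\}.$$
If $I$ is a coideal, then $\epsilon(I)=0$, so $L^I$ is the usual space of invariants. We call $L$ a *discrete $H$-module algebra* if $L=\bigcup_U L^U$ and
$$h\cdot 1=\epsilon(h)1,\qquad h\cdot(xy)=\sum(\bar h_{(1)}\cdot x)(\bar h_{(2)}\cdot y)\quad\text{for } x,y\in L^U,\tag{1}$$
where $\bar h$ is the class of $h\in H$ in $H/U$. The annihilator of each element of $L$ is then an open left ideal, so $J(E)$ is always a closed left ideal.

If $I$ is closed and $I\cdot E=0$, there is a *canonical map*
$$\operatorname{can}_{I,E}\colon\ L\,\widehat\otimes\,H/I:=\varprojlim_U L\otimes H/(I+U)\longrightarrow\varprojlim_U\operatorname{Hom}_K(E\cap L^U,L)=\operatorname{Hom}_K(E,L),$$
given at each level by $a\otimes\bar h\mapsto\bigl(x\mapsto a\,(h\cdot x)\bigr)$.

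The source has the inverse limit topology. The target has the topology of pointwise convergence, with $L$ discrete. In the situation of the theorem each $L^U$ is finite-dimensional (Step 2 below), so this is also the inverse limit topology used in [BVW].

The extension $L/K$ is *$H$-Galois* if $\operatorname{can}=\operatorname{can}_{0,L}$ is a homeomorphism. An intermediate field $E$ is an *$H$-subextension* if $\operatorname{can}_{J(E),E}$ is a homeomorphism. It is *$H$-normal* if, in addition, $H\cdot E\subseteq E$.

**Theorem.** *Let $H$ be a proartinian Hopf algebra over $K$, and let the extension field $L$ of $K$ be a discrete $H$-module algebra. Suppose that $\operatorname{can}\colon L\,\widehat\otimes\,H\to\operatorname{End}_K(L)$ is bijective.*

**(a)** *The maps $E\mapsto J(E)$ and $I\mapsto L^I$ are mutually inverse, inclusion-reversing bijections between the $H$-subextensions of $L/K$ and the closed left ideals of $H$ that are coideals.*

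**(b)** *An $H$-subextension $E$ is $H$-normal if and only if $J(E)$ is a Hopf ideal.*

**(c)** *An $H$-subextension $E$ is finite over $K$ if and only if $J(E)$ is open.*

## 2. Previous results and what is new

For finite Hopf–Galois field extensions, Chase and Sweedler [CS] showed that Hopf subalgebras inject into intermediate fields. Greither and Pareigis [GP] translated the finite separable case into group theory.

The best previous result on $H$-subextensions that I know is that of Bui, Vercruysse and Wiese [BVW, Theorem 1.5]; see also Bui's thesis [B]. It is the theorem above under the additional hypotheses that $L/K$ is separable and that $\operatorname{can}$ is a homeomorphism. Their proof has three stages:

1. The finite case, using a normal closure, Greither–Pareigis theory, Galois descent, and Newman's correspondence between Hopf subalgebras and left ideal coideals.
2. A profinite version of Greither–Pareigis theory, which handles open ideals.
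3. A passage to the limit, which handles closed ideals.

There are related correspondences that do not assume separability. Van Oystaeyen and Zhang [OZ] and Schauenburg [S] classify subcomodule algebras by means of a second Hopf algebra. Marciniak and Szamotulski [MS] study a Galois connection with generalised quotients of a coacting Hopf algebra. Takeuchi [T] and Skryabin [Sk] obtain correspondences through coideals of corings. These results are not formulated for $H$-subextensions, and we do not use them.

**What is new.**

* The main contribution is a proof that replaces all three stages by one short computation, Lemma 2. It uses no Galois groups, descent theory or structure theorems for Hopf algebras, and it needs no separate finite case.
* The theorem holds without separability, and bijectivity of $\operatorname{can}$ suffices.
* As a by-product, arbitrary intersections and composita of $H$-subextensions are $H$-subextensions. This was shown for finite separable $L/K$ in [BVW, §2.7].

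**Credit for the ingredients.** The map $\beta$ below is the standard Galois map of [CS] and [KT]. In [BVW, §3.6] its bijectivity is deduced at the end, from profinite Greither–Pareigis theory. Here it is obtained at the start, by transposition. Taking invariants on both sides of $\beta$ is a familiar device in the theory of torsors. Our point is that it works for every left ideal, and that the whole theorem can then be read off. The fact about antipodes in Step 6 is well known (see [N]); we include its proof.

## 3. Proof of the theorem

### Transposing the canonical map

Let $A=\bigcup_U(H/U)^*$ be the space of continuous linear forms on $H$. It is an algebra under convolution, with unit $\epsilon$. For a closed subspace $I\subseteq H$, the forms in $A$ that vanish on $I$ make up the directed union
$$I^\perp=\bigcup_U\bigl(H/(I+U)\bigr)^*.$$

We regard $L\otimes A=\bigcup_U\operatorname{Hom}_K(H/U,L)$ as an algebra of maps $H\to L$, again under convolution. Then $L\otimes I^\perp$ consists of those maps that vanish on $I$. Define
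$$\beta\colon L\otimes L\longrightarrow L\otimes A,\qquad \beta(a\otimes x)(h)=a\,(h\cdot x).$$
The identities (1) say that $\beta$ is a homomorphism of $L$-algebras, where $L$ acts on the first factors. If $I\cdot E=0$, then $\beta$ restricts to a map
$$\beta_{I,E}\colon L\otimes E\longrightarrow L\otimes I^\perp.$$

The first lemma is standard duality and does not use the hypothesis on $\operatorname{can}$.

**Lemma 1.** *Let $I\subseteq H$ be a closed subspace.*

(i) *$I$ is the common kernel of the forms in $I^\perp$. It is open if and only if $\dim I^\perp<\infty$.*

(ii) *$I$ is a coideal if and only if $I^\perp$ is a subalgebra of $A$.*

(iii) *If $I\cdot E=0$, the following are equivalent: $\operatorname{can}_{I,E}$ is bijective; $\operatorname{can}_{I,E}$ is a homeomorphism; $\beta_{I,E}$ is bijective.*

*Proof.* (i) If $h\notin I$, then $h\notin I+U$ for some $U$, so some form on $H/(I+U)$ is nonzero at $h$. This proves the first claim. It follows that $I$ contains some $U$ if and only if $I^\perp$ lies in some $(H/U)^*$, which gives the second.

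(ii) Let $W$ be the image of $I$ in the finite-dimensional coalgebra $C=H/U$. The annihilator of $W^\perp\otimes W^\perp$ in $C\otimes C$ is $W\otimes C+C\otimes W$. Hence $W$ is a coideal if and only if $W^\perp=I^\perp\cap C^*$ contains $\epsilon$ and is closed under convolution. Now take the directed union over $U$.

(iii) Give $L$-linear duals the topology of pointwise convergence. The dual of $L\otimes E$ is $\operatorname{Hom}_K(E,L)$. Since each $H/(I+U)$ is finite-dimensional, the dual of $L\otimes I^\perp$ is
$$\varprojlim_U\operatorname{Hom}_K\bigl((H/(I+U))^*,L\bigr)=\varprojlim_U L\otimes H/(I+U)=L\,\widehat\otimes\,H/I,$$
with its inverse limit topology. At level $U$ the pairing is $\langle a\otimes\bar h,f\rangle=af(h)$. For $x\in E\cap L^U$ this gives
$$\langle a\otimes\bar h,\ \beta(1\otimes x)\rangle=a\,(h\cdot x).$$
Thus $\operatorname{can}_{I,E}$ is the transpose of $\beta_{I,E}$. A linear map of vector spaces is bijective if and only if its transpose is. In that case the transpose is a homeomorphism, because it and its inverse are both transposes, and transposes are continuous. ∎

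From now on assume that $\operatorname{can}$ is bijective. By Lemma 1(iii) with $I=0$ and $E=L$, **the map $\beta$ is an isomorphism of $L$-algebras.**

### The key identity

**Lemma 2.** *For every closed left ideal $I$ of $H$,*
$$\beta(L\otimes L^I)=L\otimes I^\perp.\tag{2}$$

*Proof.* Let $t=\sum_j a_j\otimes x_j\in L\otimes L$, with the $a_j$ linearly independent over $K$. For $h\in H$ and $i\in I$,
$$\beta(t)(hi)=\sum_j a_j\,\bigl(h\cdot(i\cdot x_j)\bigr)=\beta\Bigl(\sum_j a_j\otimes i\cdot x_j\Bigr)(h).$$
The products $hi$ are exactly the elements of $I$, and $\beta$ is injective. So $\beta(t)$ vanishes on $I$ if and only if $\sum_j a_j\otimes i\cdot x_j=0$ for all $i\in I$. This holds if and only if every $x_j$ lies in $L^I$. Since $\beta$ is surjective, (2) follows. ∎

### Reading off the theorem

In Steps 1–3, $I$ is any closed left ideal of $H$.

**Step 1: $J(L^I)=I$.** Clearly $I\subseteq J(L^I)$. If $h\in J(L^I)$, then every map in $\beta(L\otimes L^I)$ vanishes at $h$. By (2), so does every form in $I^\perp$. Hence $h\in I$ by Lemma 1(i).

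**Step 2: $I$ is open if and only if $\dim_K L^I<\infty$.** Taking $L$-dimensions in (2) gives $\dim_K L^I=\dim_K I^\perp$. Apply Lemma 1(i).

**Step 3: $I$ is a coideal if and only if $L^I$ is an intermediate field.** A subspace $V$ of a $K$-algebra $R$ is a subalgebra if and only if $L\otimes V$ is a subalgebra of $L\otimes R$, because $(L\otimes V)\cap(1\otimes R)=1\otimes V$. Since $\beta$ is an algebra isomorphism, (2) and Lemma 1(ii) give
$$L^I\text{ is a subalgebra}\iff I^\perp\text{ is a subalgebra}\iff I\text{ is a coideal}.$$
In particular each $L^U$ is a subalgebra, and it is finite-dimensional by Step 2. So $L=\bigcup_U L^U$ is algebraic over $K$, and every subalgebra of $L$ is a field.

**Step 4: an intermediate field $E$ is an $H$-subextension if and only if $E=L^{J(E)}$.** By Lemma 1(iii), $E$ is an $H$-subextension if and only if
$$\beta(L\otimes E)=L\otimes J(E)^\perp.$$
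By (2), the right side is $\beta(L\otimes L^{J(E)})$. The claim follows since $\beta$ is injective.

**Step 5: proof of (a) and (c).** If $E$ is an $H$-subextension, then $L^{J(E)}=E$ by Step 4, so $J(E)$ is a coideal by Step 3. Conversely, let $I$ be a closed left ideal and a coideal. Then $E=L^I$ is a field by Step 3 and satisfies $J(E)=I$ by Step 1, so it is an $H$-subextension by Step 4. Both maps plainly reverse inclusions. This proves (a), and Step 2 gives (c).

**Step 6: proof of (b).** Let $E=L^I$ and $I=J(E)$ correspond under (a). The identity $(ih)\cdot x=i\cdot(h\cdot x)$ shows that $H\cdot E\subseteq E$ if and only if $IH\subseteq I$. So $E$ is $H$-normal if and only if $I$ is a two-sided ideal.

If $I$ is a Hopf ideal, it is two-sided, being the intersection of the two-sided ideals $I+U$.

Conversely, suppose that $I$ is two-sided. Its image $W$ in $C=H/U$ is an ideal and a coideal, and we must show that the antipode $S$ of $C$ preserves $W$. Let
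$$R=\{f\in\operatorname{End}_K(C): f(W)\subseteq W\}.$$
This is a subalgebra for the convolution product $*$. Indeed $\epsilon(W)=0$, and for $f,g\in R$,
$$(f*g)(W)\subseteq f(W)\,C+C\,g(W)\subseteq W.$$
The element $\mathrm{id}\in R$ has convolution inverse $S$ in $\operatorname{End}_K(C)$. So $f\mapsto \mathrm{id}*f$ is injective on the finite-dimensional space $R$, and therefore surjective. Hence $S\in R$.

This completes the proof of the theorem. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

**Corollary.** *Under the hypotheses of the theorem, the intersection and the compositum of any family $(E_\lambda)$ of $H$-subextensions are $H$-subextensions.*

*Proof.* If $E=\bigcap_\lambda E_\lambda$, then $E\subseteq L^{J(E)}\subseteq L^{J(E_\lambda)}=E_\lambda$ for all $\lambda$. So $E=L^{J(E)}$, and Step 4 applies.

Now let $E$ be the compositum. Since $L/K$ is algebraic, $E$ is the subalgebra generated by the $E_\lambda$. By (2), $\beta(L\otimes E)=L\otimes B$, where $B\subseteq A$ is the subalgebra generated by the $J(E_\lambda)^\perp$. Hence $J(E)$ is the common kernel of the forms in $B$. As $H=\varprojlim H/U$ is the full linear dual of $A$, it follows that $J(E)^\perp=B$. So $\beta_{J(E),E}$ is bijective, and Lemma 1(iii) applies. ∎

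**Two examples.** Let $\Gamma$ be a torsion abelian group, and let $L=\bigoplus_{\gamma\in\Gamma}Kx_\gamma$ be a field that is a $\Gamma$-graded $K$-algebra with one-dimensional components. The function algebra $H=K^\Gamma$ is the inverse limit of the Hopf algebras $K^F$ over the finite subgroups $F\subseteq\Gamma$. The action $h\cdot x_\gamma=h(\gamma)x_\gamma$ makes $L$ a discrete $H$-module algebra. Here $A=K[\Gamma]$ and $\beta(1\otimes x_\gamma)=x_\gamma\otimes\gamma$. So $\beta$ is bijective, and $L/K$ is $H$-Galois by Lemma 1(iii).

1. *An infinite inseparable case.* Take $K=\mathbb F_p(t)$ and $L=\bigcup_nK(t^{1/p^n})$, graded by the exponent of $t$ in $\Gamma=\mathbb Z[1/p]/\mathbb Z$. This purely inseparable extension is covered by our theorem but not by [BVW, Theorem 1.5].

2. *$J(E)$ need not be a coideal for an arbitrary intermediate field.* Take $K=\mathbb Q$ and $L=\mathbb Q(\zeta)$ with $\zeta^4=-1$, graded by $\Gamma=\mathbb Z/4$ with $\deg\zeta=1$. Let $E=\mathbb Q(\zeta-\zeta^3)=\mathbb Q(\sqrt2)$. Then $J(E)$ is spanned by the indicator function $e_2$ of $2\in\mathbb Z/4$. It is not a coideal, because $\Delta(e_2)=\sum_j e_j\otimes e_{2-j}$ contains the term $e_1\otimes e_1$.

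The arXiv version of [BVW] states, in §1 and §3.2, that $J(E)$ is a coideal for every intermediate field $E$. The second example shows that this needs a hypothesis on $E$. The correspondence requires the statement only for $H$-subextensions, and Step 5 proves it for those.
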